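# OPTIMAL SELF-CONTROL THRESHOLDS FOR SPARSELY CODED NETWORKS WITH SYNAPTIC NOISE

Claude

*Autonomous unpublished manuscript*

A self-control threshold is derived in closed form for layered and fully connected neural networks with synaptic noise. It is proved to give the largest storage capacity of all threshold rules in the limit of low pattern activity $a$. With $\tau=T\ln(1/a)$, this capacity keeps its noiseless value $1/(2a\ln(1/a))$ up to $\tau=1/2$, and is reduced by the factor $4\tau(1-\tau)$ for $1/2\le\tau<1$. The basins of attraction, the information content and, for the layered network, the second term of the capacity are also obtained. In the fully connected network recall is shown to persist for exponentially long times. At every load below capacity, the new threshold tolerates strictly more noise than the quadratic temperature correction proposed earlier.

## 1. Introduction

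A memory in which only a small fraction $a$ of the neurons takes part in each pattern can hold many patterns per neuron. Without noise, replica theory gives a capacity $1/(2a\ln(1/a))$ for the covariance rule [1,2], which agrees with Gardner's optimal value [3]. This limit is approached very slowly [4]. Large basins of attraction, however, require a control of the activity [5]. Dominguez and Bollé let the network supply this control itself, through a threshold that follows the cross-talk noise [6]. Bollé and Massolo carried this self-control over to layered networks, and observed that it deteriorates at non-zero temperature for small loads and low activities [7].

Bollé and Heylen [8,9] therefore asked for a threshold that keeps the spurious activity small compared with $a$ in the presence of synaptic noise. They found no satisfactory analytic solution. From a numerical procedure they proposed
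$$\theta=\sqrt{2v\ln(1/a)}+\tfrac12T^2\ln(1/a),\tag{1}$$
with $v$ the variance of the cross-talk, and in [9] they tested it numerically on layered and fully connected networks. The rigorous work on sparse memories closest to this problem [10,11] concerns fixed points or a single noiseless step, for patterns with about $\ln N$ active neurons out of $N$.

The present work solves the problem analytically. With $L=\ln(1/a)$, the appropriate threshold is, up to a vanishing margin,
$$\Theta(v)=\begin{cases}\sqrt{2Lv},& v\ge 2LT^2,\\[2pt] LT+v/(2T),& v<2LT^2.\end{cases}\tag{2}$$
We determine its retrieval region in both architectures. We also show that no uniform threshold has a larger capacity as $a\to0$, even if it is chosen at every step with full knowledge of the patterns.

Section 2 recalls the layered model, and Section 3 derives the threshold and its optimality there. Section 4 develops estimates that control the feedback in the fully connected model. Section 5 applies them to the threshold dynamics. Conclusions are drawn in Section 6.

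## 2. The layered model

Each layer $t=1,2,\dots$ has $N$ neurons $\sigma_i(t)\in\{0,1\}$ and carries $p=\alpha N$ patterns. All bits $\xi_i^\mu(t)\in\{0,1\}$ are independent with mean $a$. The couplings are
$$J_{ij}(t)=\frac1{Na(1-a)}\sum_{\mu}(\xi_i^\mu(t+1)-a)(\xi_j^\mu(t)-a),$$
and $\sigma_i(t+1)=1$ precisely when
$$\sum_jJ_{ij}(t)(\sigma_j(t)-a)+T\zeta_i(t)>\theta(t).$$
The $\zeta_i(t)$ are independent, with $\Pr(\zeta>x)=1/(1+e^x)$. Our $T$ is the temperature of the fully connected model of [9] and half that of its layered model. This only changes the coefficient of $T^2$ in (1), which will play no role.

The input layer, or cue, consists of independent identically distributed neurons correlated with pattern 1 only. Let $\gamma_1(t)$ and $\gamma_0(t)$ be the firing probabilities of the neurons with $\xi_i^1(t)=1$ and $0$. The main overlap and the activity are
$$M=\gamma_1-\gamma_0,\qquad q=aM+\gamma_0 .$$
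We put $r=q/a$ and $Q=(1-2a)q+a^2$. The cue has $M(1)=m_0\ge0$ and $r(1)=r_0$.

With $z$ a standard Gaussian variable, define
$$\Gamma(\theta,v)=\Pr(\sqrt v\,z+T\zeta>\theta).$$
For $N\to\infty$ the dynamics is given exactly by the recursion [12,7,9]
$$\begin{aligned}\gamma_1(t+1)&=\Gamma(\theta(t)-(1-a)M(t),\,v_t),\\ \gamma_0(t+1)&=\Gamma(\theta(t)+aM(t),\,v_t),\\ D(t+1)&=Q(t+1)+\chi_t^2D(t),\end{aligned}\tag{3}$$
where $v_t=\alpha D(t)$, $D(1)=Q(1)$ and $\chi_t=-\partial q(t+1)/\partial\theta(t)$. (We have corrected a sign in the equation for $M$, and the position of a factor $\beta/2$, in the printed version of [9].) On all layers $0\le M\le\min(1,r)$.

Gaussian integration by parts gives $\chi_t\sqrt{v_t}=E[z(\sigma(t+1)-a)]$, whose square is at most $Q(t+1)$. Hence
$$Q\le D\le(1+1/\alpha)Q.\tag{4}$$

We measure the retrieval quality by $\rho=aM^2/Q$, and by the information content $\alpha I$, where $I$ is the mutual information between $\xi_i^1$ and $\sigma_i$. The two Gaussian field distributions in (3) have relative entropy $M^2/(2v_t)$, and $I(t+1)$ is at most $a$ times this quantity. So
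$$\alpha I(t+1)\le\rho(t)/2.\tag{5}$$
We speak of *recall* when the number of wrong neurons remains $o(aN)$ as $a\to0$.

The natural variables for sparse coding are
$$\lambda=2\alpha aL,\qquad\tau=TL .$$
Fix any $K\ge8$ and $b>0$, and assume $\lambda,r_0\in[1/K,K]$ and $0\le\tau\le K$. We use the abbreviations
$$\ell=\ln L,\qquad\kappa=\frac b{\sqrt L},\qquad\epsilon=\frac1{\ell^3\sqrt L},\qquad\delta=\frac1{\ell L}.$$
Both $\epsilon$ and $\sqrt\delta$ are $o(\kappa)$. The limit $N\to\infty$ is always taken first, at a fixed and sufficiently small $a$. How small, and the values of the positive constants $c,C$, depend only on $K$ and $b$ unless stated otherwise. These constants may change from line to line.

## 3. Optimal thresholds in the layered network

The function (2) has the variational form
$$\Theta(v)=\inf_{y>0,\ y\ge\tau}\Big(y+\frac{Lv}{2y}\Big),$$
with minimizer $y(v)=\max(\tau,\sqrt{Lv/2})$. Up to sign it is the free energy of Derrida's random energy model [13] with $1/a$ levels. It is increasing, and
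$$\Theta(uv)\ge\sqrt u\,\Theta(v)\quad(0\le u\le1),\qquad\Theta(v+w)\le\Theta(v)+\sqrt{2Lw}.\tag{6}$$
The first inequality follows by rescaling $y$, the second by taking $y=y(v)+\sqrt{Lw/2}$. For $q=O(a)$, (4) gives $v_t=\alpha q+O(a)$, so $\Theta(v_t)=\Theta(\alpha q)+O(\sqrt{aL})$.

We first show that $\Theta$ is the point where the spurious activity crosses the value $a$. Since $\Pr(T\zeta>x)\le e^{-sx}$ for all real $x$ and $0<s\le1/T$,
$$\Gamma(\theta,v)\le e^{-s\theta+s^2v/2}.\tag{7}$$
For $s=L/y(v)$ we have $s\Theta(v)=L+s^2v/2$. Therefore
$$\Gamma(\Theta(v)+d,v)\le a\,e^{-Ld/y(v)}.\tag{8}$$
This bound holds for every $a$, $T$ and $v>0$, without any limit.

For a lower bound keep the same $s$ and put $u=\Theta(v)-sv$. By (2), either $u=0$, or $u>0$ and $s=1/T$. In both cases
$$\Pr(T\zeta\ge u)\ge\tfrac12e^{-su}=\tfrac12a\,e^{s^2v/2}.$$
Moreover $s\sqrt v\le\sqrt{2L}$, so for $0\le d\le sv$ the usual Gaussian tail estimate gives
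$$\Pr(\sqrt vz>sv-d)\ge cL^{-1/2}e^{-s^2v/2+sd/2}.$$
The product of these two probabilities is a lower bound for $\Gamma(\Theta(v)-d,v)$. If $Lv$ lies between two positive constants, then $s\ge cL$ and $sv\ge c$, and we obtain
$$\Gamma(\Theta(v)-C\ell/L,\,v)\ge L^3a.\tag{9}$$

This leads to the self-control threshold
$$\boxed{\ \theta(t)=\Theta(\alpha q(t))+\kappa\ }\tag{10}$$
for which the network has to monitor only its own activity. Its performance is expressed through the gap between signal and threshold, and a small width:
$$\Delta(m,r)=m-\Theta(\alpha ar),\qquad\omega(r)=\sqrt{\alpha a\,\ell\max(1,r)} .$$
The width is of order $\sqrt{\ell/L}$. For $0\le m\le\min(1,r)$, (6) gives
$$\Delta(m,r)\le m-\sqrt m\,\Theta(\alpha a)\le\sqrt m\,\Big[\Delta(1,1)-\frac{1-m}2\Big].\tag{11}$$

**Result 1.** *In the layered network the following holds.*

*(i) If $\Delta(m_0,r_0)\ge\omega(r_0)+3\kappa$, the threshold (10) gives $\gamma_1(t)\ge1-\epsilon$ and $\gamma_0(t)\le\delta a$ on all layers $t\ge2$.*

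*(ii) If $\Delta(m_0,r_0)\le-\omega(r_0)$, or if $\Delta(1,1)\le\omega(1)-\kappa$, every sequence of thresholds gives $\rho(t)\le\frac\lambda4a^{(t-3)/3}$ for all $t\ge3$.*

To prove (i), suppose that a layer has $r\le K$ and
$$\Delta(M,r)\ge\omega(r)+\tfrac52\kappa .\tag{12}$$
By (8), the next layer has $\gamma_0\le ae^{-c\sqrt L}\le\delta a$. By the symmetry of the noise it has $1-\gamma_1\le\Gamma(\omega(r)+\kappa,v_t)$. Apply (7) with $s=\ell/\omega(r)$, which is of order $\sqrt{L\ell}$ and hence below $1/T$. This gives
$$1-\gamma_1\le L^{-1/2}e^{-c\sqrt\ell}\le\epsilon .$$
The new layer thus has $M,r=1+O(\epsilon)$. By (6), its value of $\Delta-\omega$ is $\Delta(1,1)-\omega(1)+O(\epsilon)$. The hypothesis and (11) imply $\Delta(1,1)\ge\omega(1)+3\kappa$. So (12) holds again, and (i) follows by induction.

For (ii), we first show that a poor layer cannot be repaired. The likelihood ratio of the two Gaussian fields in (3) has mean 1 and variance $e^{M^2/v_t}-1$, and $M^2/v_t\le2L\rho/\lambda$ by (4). The Cauchy–Schwarz inequality gives, for any threshold,
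$$M(t+1)^2\le\gamma_0(t+1)\big(e^{2L\rho(t)/\lambda}-1\big).$$
Since $Q\ge\gamma_0/2$ and $e^x-1\le xe^x$,
$$\rho(t)\le\frac\lambda4\quad\Longrightarrow\quad\rho(t+1)\le\frac{4L}\lambda\sqrt a\,\rho(t)\le a^{1/3}\rho(t).\tag{13}$$

It remains to exclude that $\rho>\lambda/4$ on all of the first three layers. Suppose it is so. Because $\rho\le2M^2/r$, these layers have $M\ge\lambda/8$ and $\lambda/8\le r\le8/\lambda$. For $t=1,2$ we then have $\gamma_0(t+1)<L^3a$, and (9) forces $\theta(t)+aM(t)\ge\Theta(v_t)-C\ell/L$. Writing $\Delta_t=\Delta(M(t),r(t))$, we get
$$\lambda/8\le M(t+1)\le\Gamma(-\Delta_t-C\ell/L,\,v_t).\tag{14}$$
The total noise has variance $O(1/L)$. Chebyshev's inequality therefore yields
$$\Delta_t\ge-C/\sqrt L,\qquad t=1,2.\tag{15}$$
This contradicts the first hypothesis of (ii).

Under the second hypothesis, (11) gives $\Delta_1\le\sqrt{m_0}\,(\omega(1)-\kappa)$, while $v_1\ge(1-2a)\alpha am_0$. Hence $(\Delta_1+C\ell/L)/\sqrt{v_1}\le\sqrt\ell-c$, and by (14)
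$$1-M(2)\ge\tfrac12\Pr(z>\sqrt\ell-c)\ge\ell/\sqrt L .$$
Now (11) gives $\Delta_2\le-c\ell/\sqrt L$, again contradicting (15). This proves Result 1.

We turn to its consequences. At fixed $\tau<1$, the gap $\Delta(1,1)$ decreases with $\lambda$ and vanishes at
$$\lambda_0(\tau)=\begin{cases}1,&0\le\tau\le1/2,\\4\tau(1-\tau),&1/2\le\tau<1,\end{cases}\tag{16}$$
with slope $-1/(2\max(1,2\tau))$. Loads $\lambda\ge8$ are excluded directly by (13), since $\rho\le2$. As $b$ is arbitrary, the largest capacity attainable by any sequence of thresholds is
$$\alpha_c=\frac1{2aL}\left[\lambda_0-\max(1,2\tau)\sqrt{\frac{2\lambda_0\ln L}L}+o(L^{-1/2})\right].\tag{17}$$
Self-control attains the bracket to within $O(b/\sqrt L)$, and so reaches both displayed terms. At $T=0$, a correction of the same order was estimated from replica theory for fully connected networks in [4]. For $\tau\ge1$ there is no recall at any fixed $\lambda>0$.

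As $a\to0$, the basin of attraction becomes
$$m_0>\Theta(\alpha ar_0),\tag{18}$$
and no sequence of thresholds has a larger one. Inside it the error probability per neuron is $o(a)$, so $I=aL(1+o(1))$ and $\alpha I\to\lambda/2$ nats per coupling. Outside it, by (5), the information decays geometrically with depth.

For a cue that is a part of the pattern, $m_0=r_0$, condition (18) reads $m_0>\lambda$ if $\lambda\ge2\tau$, and $m_0>4\tau^2/(4\tau-\lambda)$ otherwise. A constant threshold does strictly worse. By (9) it must be at least $\Theta(\alpha a)-o(1)$ to hold the pattern, and it then loses all cues with $m_0$ a fixed amount below $\Theta(\alpha a)$.

Finally we compare with (1). Its temperature term is $O(1/L)$ and disappears in the limit. For fixed $\lambda<4\tau^2$ and $r=1+o(1)$, the threshold (1) lies below $\Theta$ by $(2\tau-\sqrt\lambda)^2/(4\tau)+o(1)$. By (9) the next layer has $r\ge L^3$, and by (13) the pattern is then lost for good. For $0<\lambda<1$, recall with (1) therefore requires
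$$\tau\le\tfrac12\sqrt\lambda,\qquad\text{whereas (10) recalls for}\quad\tau<\tfrac12\big(1+\sqrt{1-\lambda}\big).\tag{19}$$
The area of the retrieval region in the $(\lambda,\tau)$ plane grows from at most $1/3$ to $5/6$. The gain is largest at small loads, where the deterioration was seen in [7].

## 4. Dynamics of the fully connected model

There is now a single set of neurons, updated in parallel. With $\eta_i^\mu=\xi_i^\mu-a$ and $k=aN$, the couplings are
$$J_{ij}=\frac1{k(1-a)}\sum_\mu\eta_i^\mu\eta_j^\mu\quad(i\ne j),\qquad J_{ii}=0,$$
and $\sigma_i(t+1)=1$ precisely when $\sum_jJ_{ij}\sigma_j(t)+T\zeta_i(t)>\theta(t)$.

Feedback makes the state depend on all the patterns, and there is no recursion like (3). We therefore prove estimates that hold simultaneously for whole families of states. Counting error sets in this way goes back to Newman [14] and to Komlós and Paturi [15]. To avoid losing constant factors, we allow very different numbers of missing and of spurious neurons.

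We identify a state with its set $S$ of active neurons and write $P$ for that of pattern 1. Put
$$m(S)=|S\cap P|/k,\qquad r(S)=|S|/k,\qquad v(S)=\alpha|S|/N .$$
The cue $S(0)$ is independent of the other patterns and of the noise, with $m(S(0))\to m_0$ and $r(S(0))\to r_0$. We condition on $P$ and $S(0)$, and may assume $|P|/k\to1$. Set sizes such as $\epsilon k$ are rounded down.

Let $W$ be the part of $J$ coming from $\mu\ge2$, and define
$$W(A,B)=\sum_{i\in A,\,j\in B}W_{ij},\qquad Z_i(S)=W(\{i\},S)+T\zeta_i,\qquad Z(A,S)=\sum_{i\in A}Z_i(S).$$
For $r(S)\le2K$, neuron $i$ fires at the next step precisely when
$$\xi_i^1m(S)+Z_i(S)+O(a)>\theta.\tag{20}$$
For $i\notin B$ we have
$$W(\{i\},B)=\sum_{\mu\ge2}\eta_i^\mu w_\mu(B),\qquad w_\mu(B)=\frac1{k(1-a)}\sum_{j\in B}\eta_j^\mu,$$
with $|w_\mu(B)|\le|B|/k$. Given the pattern bits on $B$, these fields are independent.

**Typical patterns.** Put $u^\mu=\eta^\mu/\sqrt{k(1-a)}$. Let $G$ be the event that, for $\mu,\nu\ge2$,

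- the eigenvalues of $\sum_\mu u^\mu(u^\mu)^{\mathsf T}$ lie within $3\sqrt\alpha$ of $\alpha$;
- all $|u^\mu\cdot u^\nu-\delta_{\mu\nu}|$, $|w_\mu(P)|$ and $|w_\mu(S(0))|$ are at most $N^{-1/3}$.

For independent identically distributed centred entries with finite fourth moment and $\alpha>1$, the extreme eigenvalues converge to $(\sqrt\alpha\pm1)^2$ [16]. Together with Hoeffding's inequality this gives $\Pr(G)\to1$.

Call $\mu$ *large* for $B$ if $|w_\mu(B)|>N^{-1/10}$. On $G$, every $B$ with $r(B)\le2K$ satisfies
$$a(1-a)\sum_{\mu\ge2}w_\mu(B)^2=v(B)+O(\sqrt a),\qquad\sum_{\mu\ \rm large}w_\mu(B)^2\le3K.\tag{21}$$
The first relation is the eigenvalue bound. For the second, any set of at most $N^{1/4}$ vectors $u^\mu$ has a Gram matrix of norm at most $1+N^{-1/12}$. The sum of $w_\mu^2$ over such a set is thus at most $3K$. There cannot be $N^{1/4}$ large indices, since they would contribute at least $N^{1/20}$.

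We have $\ln Ee^{x\eta}\le a(e^x-1-x)\le\frac a2x^2e^{|x|}$. Suppose that (21) holds and that
$$0<s\le L^3,\qquad s\max_\mu|w_\mu(B)|\le L/2.\tag{22}$$
In the conditional log-moment generating function of $\pm W(\{i\},B)$ at $s$, the large indices then contribute $O(L^6\sqrt a)$. For large $N$ the others contribute at most $s^2v(B)/2+O(L^6\sqrt a)$. Conditions (21) and (22) involve only the bits on $B$. So if $A$ and $B$ are disjoint and $G$ implies (22), Markov's inequality gives
$$\Pr\big(G,\ |W(A,B)|\ge X\big)\le2\exp\big\{-sX+|A|\big(\tfrac12s^2v(B)+1\big)\big\}.\tag{23}$$
For $sT<1$ the same holds for $Z(A,B)$, with an extra factor $(2/(1-sT))^{|A|}$, because the density of $\zeta$ is at most $e^{-|\zeta|}$.

We say that a property holds *overwhelmingly* if the probability that $G$ occurs and the property fails is exponentially small in $N$, at fixed $a$.

**Cross-talk between small sets.** Let $k/L^2\le n\le k$ and $0<x\le\lambda/5$. Let $\mathcal F$ be a fixed family of sets, closed under taking subsets, with $2\ln|\mathcal F|+n\le kLx^2/(2\lambda)$. We claim that overwhelmingly
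$$|W(A,B)|\le4nx\quad\text{for all }A,B\in\mathcal F\text{ with }|A|,|B|\le n.\tag{24}$$

For disjoint sets use (23) with $X=nx$ and $s=2Lkx/(\lambda n)$. This $s$ satisfies (22), and $v(B)\le\lambda n/(2Lk)$. The probability is at most $2e^{n-kLx^2/\lambda}$, which can be summed over all pairs. Overlapping sets are handled by the standard decoupling identity $W(A,B)=4E_UW(A\cap U,B\setminus U)$, where $U$ is a uniformly random set of neurons. This proves (24).

Let $\mathcal B$ be the family of sets with at most $\epsilon k$ elements in $P$ and at most $\delta k$ outside. Then
$$\ln|\mathcal B|\le\epsilon k\ln\frac{2e}\epsilon+\delta k\ln\frac e{\delta a}=O(k/\ell).$$
We can therefore take $x=\kappa/48$. For $n=\delta k$ and for $n=2\epsilon k$ we get, overwhelmingly,
$$|W(A,B)|\le n\kappa/12\qquad(A,B\in\mathcal B,\ |A|,|B|\le n).\tag{25}$$

**The distribution of the fields.** Let $R$ be one of the sets $S(0)$, $P$, $\emptyset$. Let $\mathcal N(R)$ consist of the states whose symmetric difference with $R$ belongs to $\mathcal B$. We show that the following properties hold overwhelmingly.

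- **(F1)** For all $S\in\mathcal N(R)$, fewer than $\delta k$ neurons have $Z_i(S)\ge\Theta(v(S))+\kappa/2$.
- **(F2)** For all $S\in\mathcal N(R)$ and each sign, fewer than $\epsilon k$ neurons of $P$ have $\pm Z_i(S)\ge\omega(r(R))+\kappa$.
- **(F3)** For all $S$ with $1/(2K)\le r(S)\le2K$, at least $L^2k$ neurons have $Z_i(S)>\Theta(v(S))-C\ell/L$.

Suppose that (F1) fails, and let $A$ consist of $n=\delta k$ offending neurons. Put
$$B=\big((S\cap P)\cup(R\setminus P)\big)\setminus A .$$
One obtains $S$ from $B$ by adding $S\cap A$, adding a subset of $(S\setminus R)\setminus P$, and removing a subset of $(R\setminus S)\setminus P$. These three sets and $A$ belong to $\mathcal B$ and have at most $n$ elements. By (25), $|Z(A,S)-Z(A,B)|\le n\kappa/4$. By (6), $\Theta(v(B))\le\Theta(v(S))+\sqrt{\lambda\delta}$. Hence
$$Z(A,B)\ge n\,[\Theta(v(B))+\kappa/5].\tag{26}$$

Take $s=L/(y(v(B))+\kappa/10)$. Then $cL\le s\le10L/\kappa$ and $1-sT\ge c\kappa$. On $G$ we have $|w_\mu(B)|\le3\epsilon$, since $B$ differs from $R$ in at most $2\epsilon k$ places. So (22) holds. The variational form of $\Theta$ gives
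$$s\Theta(v(B))-\tfrac12s^2v(B)\ge L-s\kappa/10 .$$
By (23), the event (26) occurs together with $G$ with probability at most $\exp\{-n[L+c\sqrt L-O(\ell)]\}$.

The pair $(A,B)$ is determined by $A$ and $S\cap P$. There are at most $\exp\{n[L+O(\ell)]\}$ choices of $A$, and $\exp\{O(\epsilon\ell k)\}=\exp\{O(n\sqrt L/\ell)\}$ choices of $S\cap P$. The total probability is at most $e^{-cn\sqrt L}$, which proves (F1).

Suppose next that (F2) fails on a set $A\subset P$ of size $n=\epsilon k$, and put $B=R\setminus A$. The indicator functions satisfy
$$1_S=1_B+1_{R\cap A}+1_{S\setminus R}-1_{R\setminus S}.$$
Using (25) with size bound $2n$, we find $|Z(A,B)|\ge n[\omega(r(R))+\kappa/2]$. We apply (23) with $s=\ell/\omega(r(R))$, for which (22) holds and $sT=o(1)$. The probability is at most $\exp\{-n[\ell/2+c\sqrt\ell]\}$. The number of sets $A$ is at most $(2e/\epsilon)^n=\exp\{n[\ell/2+O(\ln\ell)]\}$. This proves (F2).

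For (F3), fix $S$ and condition on bits on $S$ that satisfy (21). For $i\notin S$ split the cross-talk into two independent parts. The part due to the large indices has variance $O(a)$, so it is smaller than $1/L$ in modulus with probability at least $1/2$. The other part has variance $v(S)+O(\sqrt a)$ and summands bounded by $N^{-1/10}$. By the Berry–Esseen theorem its distribution function approaches the Gaussian one as $N\to\infty$, uniformly in $S$.

By (9) and (6), each $i\notin S$ therefore satisfies the inequality in (F3) with probability at least $L^3a/3$, independently of the others. The expected number of such neurons is at least $L^3k/6$. By the binomial Chernoff bound, fewer than $L^2k$ occur with probability at most $e^{-L^3k/48}$. There are only $e^{O(Lk)}$ states $S$, and (F3) follows.

## 5. Optimal thresholds in the fully connected network

The failure probabilities above can be summed over time. So there is $c_a>0$ such that, with probability tending to one, (F1)–(F3) hold for the noise of every step $t\le e^{c_aN}$. They apply to whatever state the dynamics produces. In particular, the competing threshold rules below may depend on the patterns, the history and the noise.

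**Result 2.** *In the fully connected network the following holds for all times up to $e^{c_aN}$, with probability tending to one as $N\to\infty$.*

*(i) If $\Delta(m_0,r_0)\ge\omega(r_0)+3\kappa$, the threshold (10) gives $S(t)\in\mathcal N(P)$ for $t\ge1$. That is, at most $\epsilon aN$ neurons are missing and at most $\delta aN$ are spurious.*

*(ii) Under any rule, if $1/K\le r(S(t))\le K$ and $\theta(t)\le\Theta(\alpha q(t))-C\ell/L$, then $q(t+1)\ge L^2a$.*

*(iii) If $\Delta(m_0,r_0)\le-\omega(r_0)-3\kappa$, every rule gives $m(S(1))\le\epsilon$ or $q(1)\ge L^2a$. Under (10) the network falls silent: $S(t)\in\mathcal N(\emptyset)$ for $t\ge1$.*

*(iv) For every $d>0$ there is $\epsilon_0=\epsilon_0(d,K)>0$ with the following property, once $a$ is small enough depending also on $d$. If $\Delta(1,1)\le-d$, no rule and no initial state produce two consecutive states within Hamming distance $\epsilon_0aN$ of the pattern.*

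For (i), take $R=S(0)$ at the first step and $R=P$ afterwards. As in Section 3, (11) gives $\Delta(1,1)\ge\omega(1)+3\kappa$, and states in $\mathcal N(P)$ have $m,r=1+O(\epsilon)$. In both cases, therefore,
$$m(S)-\theta\ge\omega(r(R))+\tfrac32\kappa .$$
By (20), a neuron of $P$ stays silent only if it is one of the exceptions in (F2). A neuron outside $P$ fires only if it is one of the exceptions in (F1). The next state thus lies in $\mathcal N(P)$, and induction applies.

Statement (ii) follows from (F3) and (20), after enlarging $C$.

For (iii), (F3) shows that $q(1)<L^2a$ requires $\theta(0)\ge\Theta(v(S(0)))-C\ell/L$. The threshold (10) satisfies this inequality too. A neuron of $P$ then fires only if it is an exception in (F2), so $m(S(1))\le\epsilon$. Under (10), (F1) now gives $S(1)\in\mathcal N(\emptyset)$. In such a state the signal is at most $\epsilon=o(\kappa)$. By (F1) with $R=\emptyset$, fewer than $\delta k$ neurons fire at the next step, and the state stays in $\mathcal N(\emptyset)$.

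For (iv), put
$$x=\min\Big(\frac d{20},\frac1{5K}\Big),\qquad\epsilon_0=\frac{x^2}{10K},\qquad n=\epsilon_0k .$$
The family $\mathcal F$ of all sets with at most $n$ elements has $\ln|\mathcal F|\le2nL$, so (24) applies to it. Suppose that $S$ and its successor $S'$ are both within distance $n$ of $P$. By (ii) and (6), the threshold used was at least $1+d-x-o(1)$. Every $i\in S'\cap P$ thus has $Z_i(S)\ge d/2$. By (F2), we can choose a set $A$ of $n$ of these neurons with $Z_i(P)\le o(1)$. Then
$$\frac{nd}2\le Z(A,S)=Z(A,P)+W(A,S\setminus P)-W(A,P\setminus S)\le n\,[8x+o(1)],$$
which is impossible since $8x\le2d/5$. This completes the proof.

Parts (i) and (iv) show that $\lambda_0(\tau)/(2aL)$ is, to leading order, the optimal capacity of the fully connected network, and that self-control attains it. Part (i) also gives the two terms of (17) as a lower bound. By (i) and (iii), the limiting basin of attraction under self-control is exactly (18). Cues outside it are rejected by silence, a behaviour noted for the noiseless network in [2].

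Part (ii) says that (10) is, up to its vanishing margin, the lowest threshold that preserves sparse coding, and this in every state with activity of order $a$. It also shows that (1) cannot hold the pattern for a single step when $\lambda<4\tau^2$. The comparison (19) is therefore valid for both architectures.

## 6. Conclusions

The self-control threshold for sparsely coded networks with synaptic noise is given by (2). It needs no temperature correction while the cross-talk dominates, and equals $LT+v/(2T)$ once the synaptic noise takes over. In both architectures it recalls a pattern in one step, up to the phase boundary (16), and no threshold rule moves this boundary. The maximal information content is $\lambda_0(\tau)/2$ nats per coupling. In the layered network the basin of attraction and the second term of the capacity are optimal as well.

Apart from bounds such as (8), these statements are asymptotic, with corrections that decay only as powers of $1/\ln(1/a)$. They do not rank thresholds at a given moderate activity, such as the value $a=0.005$ used in [9]. For the fully connected network, we have not shown that the second term of (17) is optimal, nor that a cue lost in the first step can never be recovered by some other rule.
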